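\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rmi}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\J}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A decay bound for all correlations in a strongly driven quantum emitter array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouvillian spectrum $\{\lambda\}$ of $N$ two-level atoms that share an arbitrary Markovian vacuum reservoir and are resonantly driven with amplitude $\Omega$. The known bound $|\Re\lambda|\ge m\gamma/2$ applies to the $m$th Rabi harmonic in the limit $\Omega\to\infty$. It is empty for $m=0$, where long-lived correlations are found. We prove a bound that covers every nonstationary mode and holds at finite drive, with an explicit error. For any array in free space with minimal spacing $d$, the strong-drive Liouvillian gap is at least a constant times $\gamma\min\{1,(kd)^2\}$, independently of $N$ and of the dimension. In a waveguide it is at least $\gamma\delta^2/33$, where $\delta$ is the smallest phase separation of two atoms. Both quadratic laws are optimal. In any reservoir, no correlation outlives the limit set by the least distinguishable pair of atoms by more than a factor $O(\log^4N)$. The proof uses a sum rule and commutators of selective rotations.
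\end{abstract}

\maketitle

Atoms that share a photonic reservoir do not radiate independently~\cite{Lehmberg,RMP}. Destructive interference creates subradiant states whose lifetime grows with the number of atoms $N$, as $N^3$ in a subwavelength chain and exponentially in a ring~\cite{Asenjo,Zhang}. Under coherent driving, lifetimes are read from the eigenvalues $\lambda$ of the Liouvillian, $\partial_t\rho=\mathcal L\rho$. The smallest decay rate $|\Re\lambda|$ of a nonstationary mode is the Liouvillian gap, which controls relaxation at long times.

A strong resonant drive of amplitude $\Omega$ separates the spectrum into bands $|\Im\lambda|\approx2m\Omega$. Shi, Leppenen, Tessler and Poddubny~\cite{Shi} proved that $|\Re\lambda|\ge m\gamma/2$ in a waveguide, where $2\gamma$ is the population decay rate of one atom. Barnoy Lapid and Poddubny~\cite{Lapid} extended this bound to arbitrary reservoirs, mapped the problem to a spin-1 model, and showed that the bound is attained for $m\ge2$. Both proofs work at leading order as $\Omega\to\infty$, and neither restricts the central band $m=0$. That band contains the long-lived correlations of Refs.~\cite{antiBragg,Leppenen}. The two bounds therefore leave open whether a strongly driven array can still gain lifetime from its size.

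In this Letter we bound the whole spectrum. Our main result is
\begin{equation}\label{eq:limit}
|\Re\lambda|\ge\frac\gamma2\big[b-20\eta(1+b)\big],\qquad b=\max\{m,\varepsilon\},
\end{equation}
for every nonstationary mode. Here $\eta$ is of order $N^2\gamma/\Omega$, and $\varepsilon$ is computed from the $N\times N$ decay matrix. Both are defined below. For $m\ge1$, Eq.~\eqref{eq:limit} extends the bounds of Refs.~\cite{Shi,Lapid} to finite drive. For $m=0$ it gives a gap. As $\Omega\to\infty$, every nonstationary mode obeys
\begin{subequations}\label{eq:cases}
\begin{align}
|\Re\lambda|&\ge\kappa\gamma\min\{1,(kd)^2\}&&\text{in free space},\label{eq:free}\\
|\Re\lambda|&\ge\gamma\delta^2/33&&\text{in a waveguide},\label{eq:wg}\\
|\Re\lambda|&\ge\kappa'\gamma\zeta/\log_2^4N&&\text{in any reservoir}.\label{eq:any}
\end{align}
\end{subequations}
Here $k$ is the photon wave number, $d$ is the smallest distance between atoms, and $\delta$ is the smallest separation of their phases along the waveguide. The number $\zeta$ measures how well the reservoir distinguishes the two most similar atoms, and $\kappa,\kappa'$ are absolute constants. Equation~\eqref{eq:free} holds for ordered and disordered arrays in one, two and three dimensions, and it does not contain $N$.

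The elementary bound on the central band is proportional to the smallest eigenvalue of the decay matrix; see Ref.~\cite{Li} for such bounds under isotropic noise. That eigenvalue is itself a subradiant rate, and it is zero for long arrays in a waveguide. Equation~\eqref{eq:limit} does not involve it.

The physical reason for the gap is as follows. Without a drive, the jump operators commute with each other, and many atoms can cooperate to cancel them all. A strong drive turns the vacuum into noise that rotates the atomic spins about all three axes. A long-lived correlation must be almost invariant under these rotations, and hence under short products of them. Since the rotations do not commute, a short product can flip one atom and leave the others almost untouched. The length of this product depends on how well that atom is resolved from the others, and at most logarithmically on their number.

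{\it Selective rotations.} We first collect the facts behind this argument. Addressing one member of an ensemble with noncommuting collective pulses is familiar from magnetic resonance~\cite{Khaneja}. We combine it with Barrington's use of a commutator as a logical AND~\cite{Barrington}, and with the use of short words to bound almost invariant vectors, as in the theory of property (T)~\cite{Shalom}.

Let $\psi$ be a normalized singlet of several spins 1. For a family $U=(U_l)$ of elements of SU(2), let $R(U)=\bigotimes_lR(U_l)$ be its action on these spins, and set
\begin{equation}
D(U)=\|R(U)\psi-\psi\|,\quad t_l(U)=\|R(U_l)-1\|.
\end{equation}
Then $D(UU')\le D(U)+D(U')$ and $D(U^{-1})=D(U)$. Conjugating every $U_l$ by the same rotation changes neither $D$ nor $t_l$. Writing $U_l=u_0+2\rmi\bm u\cdot\bm s$, with $\bm s$ the spin-1/2 matrices, we have $t_l=2|\bm u|\le2\|U_l-1\|$.

Fix a site $j$, and call $U$ \emph{selective} if $U_j$ is a rotation by $\pi$. The reduced state of spin $j$ is maximally mixed, and a $\pi$ rotation of a spin 1 has trace $-1$. Thus $\|R(U_j)\psi-\psi\|^2=8/3$, and every selective $U$ satisfies
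\begin{equation}\label{eq:obstruction}
D(U)\ge\sqrt{8/3}-\sum_{l\ne j}t_l(U).
\end{equation}

Two selective families $U,U'$ can be combined. Conjugate $U'$ uniformly so that the axes of $U_j$ and $U_j'$ form an angle of $45^\circ$. Then $W=UU'U^{-1}U'^{-1}$ is selective, because $W_j=(U_jU_j')^2$ and $U_jU_j'$ is a rotation by $\pi/2$. Since $\|W_l-1\|=2|\bm u\times\bm u'|$,
\begin{equation}\label{eq:AND}
\begin{split}
D(W)&\le2D(U)+2D(U'),\\
t_l(W)&\le t_l(U)\,t_l(U').
\end{split}
\end{equation}

{\it Model.} We consider the Liouvillian of Ref.~\cite{Lapid},
\begin{multline}\label{eq:master}
\mathcal L\rho=-\rmi[H_{\rm I}+H_{\rm II},\rho]\\
+\sum_{j,l}\Gamma_{jl}\big(\sigma_l\rho\sigma_j^\dag-\tfrac12\{\sigma_j^\dag\sigma_l,\rho\}\big).
\end{multline}
The matrix $\Gamma$ is positive semidefinite, may be complex, and has $\Gamma_{jj}=2\gamma$. The drive is $H_{\rm I}=-\Omega\sum_j(\e^{\rmi\theta_j}\sigma_j^\dag+{\rm H.c.})$ with $\Omega>0$. We allow any interaction $H_{\rm II}=\sum_\alpha h_\alpha$ whose Hermitian terms act on at most two atoms each, and define
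\begin{equation}
\eta=\Big(2\gamma N^2+\sum_\alpha\|h_\alpha\|_\infty\Big)\Big/\Omega .
\end{equation}
The waveguide of Ref.~\cite{Shi} has $\Gamma_{jl}=2\gamma\cos(\varphi_j-\varphi_l)$ and $\eta\le5\gamma N^2/(2\Omega)$.

We absorb the drive phases into $\sigma_j=s_j^x-\rmi s_j^y$. Then $H_{\rm I}=-2\Omega S^x$, where $\bm S=\sum_j\bm s_j$, and $\Gamma_{jl}$ becomes $\widetilde\Gamma_{jl}=\Gamma_{jl}\e^{-\rmi(\theta_j-\theta_l)}$. The geometry enters our bound through
\begin{equation}
g_{jl}=\Re\widetilde\Gamma_{jl}/(2\gamma)=v_j\cdot v_l ,
\end{equation}
where the $v_j$ are unit vectors in $\mathbb R^N$. Let $\zeta=\min_{j\ne l}(1-g_{jl})$. If $\zeta>0$, define two matrices with zero diagonal,
\begin{equation}
M_{jl}=\frac{g_{jl}}{1-g_{jl}},\qquad w_{jl}=\frac{g_{jl}^2}{1-g_{jl}} .
\end{equation}
Let $\Delta$ be the difference between the largest and smallest eigenvalues of $M$, and let $T_p=\max_j(\sum_lw_{jl}^p)^{1/p}$. We set
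\begin{equation}\label{eq:eps}
\varepsilon=\max\Big\{\frac2{2+\Delta},\ \max_{p=1,2,4,\dots}\frac1{42p^4(1+50T_p)}\Big\},
\end{equation}
where $p$ runs over the powers of two. If $\zeta=0$ we set $\varepsilon=0$. In all cases $\varepsilon\le1$.

\textbf{Theorem.} \emph{Remove one copy of the eigenvalue $0$ from the spectrum of $\mathcal L$. For every $\Omega>0$, each remaining eigenvalue satisfies Eq.~\eqref{eq:limit}, with $m$ the integer nearest to $|\Im\lambda|/(2\Omega)$.}

Equations~\eqref{eq:cases} follow by estimating $\varepsilon$, which is done in the End Matter. For identical dipoles in free space and arbitrary drive phases, we obtain $\kappa=1/210$ for atoms on a line and $\kappa=7\times10^{-8}$ for arbitrary positions. We also obtain $\kappa'=7\times10^{-6}$. These constants are not optimized. The first entry of Eq.~\eqref{eq:eps} is the one to use for numerical values, while the second gives the uniformity in $N$.

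In Eq.~\eqref{eq:wg}, $\delta$ is the smallest distance between the phases $\varphi_j$ modulo $2\pi$ if the drive phase is uniform. For arbitrary drive phases, it is the smallest distance modulo $\pi$. The long-lived correlations of Refs.~\cite{antiBragg,Leppenen} occur at $\zeta=0$, in agreement with the theorem.

{\it Proof of the limit Eq.~\eqref{eq:limit}.} We use the normalized trace, $\tr1=1$, and the inner product $\langle X,Y\rangle=\tr X^\dag Y$. The Hermitian superoperators $\J_j^aX=[s_j^a,X]$ obey spin commutation relations. On atom $j$, the identity carries spin 0 and the $s_j^a$ carry spin 1~\cite{Lapid,Li}. Operator space is thus a direct sum over supports $A\subseteq\{1,\dots,N\}$, with a spin 1 on each site of $A$. Traceless operators correspond to $A\ne\emptyset$. With $\bm\J=\sum_j\bm\J_j$, band $q$ is the eigenspace $\J^x=q$, and $m=|q|$. Define
\begin{equation}
K_\nu^a=\sum_jv_{j\nu}\J_j^a,\qquad Q^a=\sum_\nu(K_\nu^a)^2,
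\end{equation}
and $Q=Q^x+Q^y+Q^z=\sum_{j,l}g_{jl}\bm\J_j\cdot\bm\J_l$.

Write $\widetilde\Gamma_{jl}=\sum_\mu\chi_{\mu j}^*\chi_{\mu l}$, so that the jump operators are $c_\mu=\sum_l\chi_{\mu l}\sigma_l$. The adjoint $\Lambda=\mathcal L^\dag$ has the same spectrum as $\mathcal L$ and obeys Lindblad's identity~\cite{Lindblad},
\begin{multline}\label{eq:Lindblad}
\Lambda(X^\dag X)-(\Lambda X)^\dag X-X^\dag\Lambda X\\=\sum_\mu[c_\mu,X]^\dag[c_\mu,X].
\end{multline}
Take the trace, use $\mathcal L1=-4\gamma S^z$, and average over $X$ and $X^\dag$. This gives
\begin{align}
-\Re\langle X,\Lambda X\rangle&=\mathcal E(X)+\gamma\tr\big(S^z\{X,X^\dag\}\big),\label{eq:form}\\
\mathcal E(X)&=\frac14\sum_\mu\big(\|[c_\mu,X]\|^2+\|[c_\mu^\dag,X]\|^2\big).\nonumber
\end{align}
Suppose that $X$ lies in one band. The last term of Eq.~\eqref{eq:form} vanishes, since $\{X,X^\dag\}$ commutes with $S^x$. In $[c_\mu,X]=\sum_l\chi_{\mu l}(\J_l^x-\rmi\J_l^y)X$, the $x$ and $y$ parts lie in different bands and are orthogonal. The same is true for $c_\mu^\dag$. Rotation about $x$ shows that $Q^y$ and $Q^z$ have equal expectations in $X$, so
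\begin{equation}\label{eq:band}
\mathcal E(X)=\gamma\langle X,(Q^x+Q^y)X\rangle=\frac\gamma2\langle X,(Q+Q^x)X\rangle .
\end{equation}
The core of the proof is the inequality
\begin{equation}\label{eq:Q}
Q\ge\max\{|q|,\varepsilon\}\quad\text{on traceless operators in band }q.
\end{equation}
At infinite drive the bands decouple, and Eqs.~\eqref{eq:form}--\eqref{eq:Q} give Eq.~\eqref{eq:limit} with $\eta=0$, whatever $H_{\rm II}$ is. The End Matter treats finite drive.

The operator $Q$ commutes with $\bm\J$ and preserves the support. It suffices to consider a normalized eigenvector, $Q\psi=E\psi$, with total spin $\ell$ and support $A$ of size $n\ge1$. With $K_\nu^\pm=K_\nu^x\pm\rmi K_\nu^y$, the commutation relations give
\begin{equation}
Q=\J^z+\sum_\nu\big[K_\nu^-K_\nu^++(K_\nu^z)^2\big].
\end{equation}
On the highest-weight member of the multiplet this yields $E\ge\ell$, which is the mechanism of Refs.~\cite{Shi,Lapid}. Since $\ell\ge|q|$ and $\varepsilon\le1$, this proves Eq.~\eqref{eq:Q} for $\ell\ge1$. It remains to show that a singlet has $E\ge\varepsilon$. We assume $\zeta>0$ and treat the two entries of Eq.~\eqref{eq:eps} in turn.

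The first follows from a sum rule. For $j\ne l$, the operator $O=\bm\J_j\cdot\bm\J_l$ commutes with $\bm\J_j+\bm\J_l$. Hence $[K_\nu^a,O]=(v_j-v_l)_\nu[\J_j^a,O]$. Moreover, $K_\nu^a$ commutes with $\J_j^a$, and $\sum_a[\J_j^a,[\J_j^a,O]]=2O$. Therefore
\begin{equation}\label{eq:sumrule}
\sum_{a,\nu}[K_\nu^a,[K_\nu^a,O]]=4(1-g_{jl})\,O.
\end{equation}
For $j,l\in A$ introduce
\begin{align}
C_{jl}&=\langle\psi,\bm\J_j\cdot\bm\J_l\,\psi\rangle,\nonumber\\
C'_{jl}&=\sum_{a,\nu}\langle K_\nu^a\psi,\bm\J_j\cdot\bm\J_l\,K_\nu^a\psi\rangle .
\end{align}
These matrices are real and positive semidefinite, with diagonal entries $2$ and $2E$, respectively. The expectation of Eq.~\eqref{eq:sumrule} in $\psi$ reads $2(1-g_{jl})C_{jl}=EC_{jl}-C'_{jl}$. We multiply by $M_{jl}/2$, sum over $j\ne l$, and use $E=\sum_{j,l}g_{jl}C_{jl}$:
\begin{equation}
2n-E=\frac12\sum_{j,l\in A}M_{jl}\big(C'_{jl}-EC_{jl}\big)\le nE\Delta .
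\end{equation}
The inequality holds because $C'$ and $EC$ are positive semidefinite and both have trace $2nE$. Thus $E\ge2/(\Delta+1/n)\ge2/(2+\Delta)$.

For the second entry we construct a selective family with small $D$. If $T_p=0$, then $g$ is the identity and $E=2n$, so assume $T_p>0$. Fix $j\in A$ and $\tau>0$, and draw independent standard Gaussian vectors $f,f'\in\mathbb R^N$. For $l\in A$ put
\begin{align}
\bm\xi_l&=\tau\big(0,\ f\cdot(v_l-v_j),\ f'\cdot(v_l-v_j)\big),\nonumber\\
\bm\beta_l&=(\pi g_{jl}/2,\ 0,\ 0),\nonumber\\
U_l&=\e^{\rmi(\bm\xi_l+\bm\beta_l)\cdot\bm s}\,\e^{-\rmi(\bm\xi_l-\bm\beta_l)\cdot\bm s}.
\end{align}
This family is selective, since $U_j=\e^{\rmi\pi s^x}$. For $l\ne j$, the vectors $\bm\xi_l\pm\bm\beta_l$ have a common length $\Theta\ge|\bm\xi_l|$, so
\begin{equation}
\|U_l-1\|=\frac{2|\bm\beta_l|}{\Theta}\Big|\sin\frac\Theta2\Big|\le\frac{\pi|g_{jl}|}{|\bm\xi_l|}.
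\end{equation}
The two nonzero components of $\bm\xi_l$ are independent Gaussians of variance $2\tau^2(1-g_{jl})$. A standard planar Gaussian vector has mean inverse length $\sqrt{\pi/2}$. Denoting averages by a bar, we obtain
\begin{equation}\label{eq:tbar}
\overline{t_l(U)}\le\pi^{3/2}\sqrt{w_{jl}}\,/\tau .
\end{equation}

Next let $\Xi=\sum_l\bm\xi_l\cdot\bm\J_l$ and $B=\sum_l\bm\beta_l\cdot\bm\J_l$. Then
\begin{align}
D(U)&\le\|(\Xi+B)\psi\|+\|(\Xi-B)\psi\|\nonumber\\
&\le2\big(\|\Xi\psi\|^2+\|B\psi\|^2\big)^{1/2}.
\end{align}
A singlet has $\bm\J\psi=0$ and $\langle\psi,Q^a\psi\rangle=E/3$. Consequently $\Xi\psi=\tau(f\cdot K^y+f'\cdot K^z)\psi$ has mean squared norm $2\tau^2E/3$. Also, $B\psi=(\pi/2)\,v_j\cdot K^x\psi$ has squared norm at most $\pi^2E/12$. Hence
\begin{equation}\label{eq:Dbar}
\overline{D(U)}\le2\big[(2\tau^2+\pi^2/4)E/3\big]^{1/2}.
\end{equation}

Take $2p$ independent copies of $U$ and combine them by Eq.~\eqref{eq:AND} along a balanced binary tree. The resulting family $W$ is selective, and
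\begin{equation}
\overline{D(W)}\le4p^2\,\overline{D(U)},\qquad
\sum_{l\ne j}\overline{t_l(W)}\le\Big(\frac{\pi^3T_p}{\tau^2}\Big)^p,
\end{equation}
where the second estimate uses independence and Eq.~\eqref{eq:tbar}. We choose $\tau^2=2\pi^3T_p$ and average Eq.~\eqref{eq:obstruction}. With Eq.~\eqref{eq:Dbar}, this gives
\begin{equation}
\sqrt{8/3}-\tfrac12\le8p^2\big[(4\pi^3T_p+\pi^2/4)E/3\big]^{1/2}.
\end{equation}
Thus $1/E\le p^4(42+2100\,T_p)$, which completes the proof of Eq.~\eqref{eq:Q}.

{\it Summary and outlook.} We have bounded the decay rate of every nonstationary correlation in a strongly driven emitter array. In free space, the strong-drive gap stays open as atoms are added at fixed minimal spacing. In any reservoir, a gap that closes faster than $\log^{-4}N$ requires a pair of atoms that becomes indistinguishable to the reservoir.

The theorem needs $\eta\ll\varepsilon$ to give a gap, so the drive must grow with $N$. It says nothing about $N\to\infty$ at fixed $\Omega$. We show in the End Matter that the scale $N^2\gamma$ is necessary for general pair interactions, but we do not know whether it is necessary for photon exchange alone. It also remains open whether the logarithm in Eq.~\eqref{eq:any} can be removed.

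\onecolumngrid
\begin{center}{\bf End Matter}\end{center}
\twocolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{The bound at finite drive}

We may assume $\eta\le1/20$, since otherwise the right side of Eq.~\eqref{eq:limit} is negative. Write $\Lambda=\Lambda_0+V$ with $\Lambda_0=-2\rmi\Omega\J^x$. The operator $V$ is a sum of terms $V_\alpha$, each acting on at most two atoms. A Hamiltonian term has norm at most $2\|h_\alpha\|_\infty$, and each of the $N^2$ dissipative terms has norm at most $4\gamma$. Thus $\sum_\alpha\|V_\alpha\|\le2\Omega\eta$. The same estimate holds for the $V_\alpha^\dag$ acting on operators with the norm $\|\cdot\|_\infty$.

Since $\Lambda1=0$, each eigenvalue in the theorem has a traceless $X$ with $\|X\|=1$ such that $\Lambda X-\lambda X$ is a multiple of the identity. Since $\Lambda_0$ is normal, $|\lambda+2\rmi\Omega q|\le2\Omega\eta$ for an integer $q$, and $|q|=m$. We bound $\mathcal E(X)$ from both sides.

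\emph{Lower bound.} Let $\Pi$ project on the traceless operators outside band $q$. Put $X_1=\Pi X$ and $X_0=X-X_1$. Then $X_1=GVX$, where $G=(\lambda-\Lambda_0)^{-1}\Pi$ commutes with $Q$ and has norm at most $[2\Omega(1-\eta)]^{-1}$. In particular, $\|X_1\|\le\eta/(1-\eta)$.

Let $K$ be the column of all $K_\nu^a$, so that $\|KY\|^2=\langle Y,QY\rangle$. Each atom contributes to $K$ a term of norm $\sqrt2$, and at most two such terms fail to commute with $V_\alpha$. Hence $\|[K,V_\alpha]\|\le4\sqrt2\|V_\alpha\|\le6\|V_\alpha\|$. For $x_i=\|KX_i\|$ we obtain $x_1\le\frac{\eta}{1-\eta}(x_0+x_1+6)$, and therefore
\begin{equation}
x_1\le\tfrac{10}9\eta\,(x_0+6).
\end{equation}
Equation~\eqref{eq:Q} gives $x_0\ge\sqrt b\,\|X_0\|\ge(1-0.06\eta)\sqrt b$.

The function $\sqrt{\mathcal E}$ is a seminorm, and $\mathcal E(X_0)\ge\gamma x_0^2/2$ by Eq.~\eqref{eq:band}. For an arbitrary $Y$, replacing orthogonality by the triangle inequality in the derivation of Eq.~\eqref{eq:band} gives $\mathcal E(Y)\le2\gamma\|KY\|^2$. Thus
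\begin{equation}
\sqrt{2\mathcal E(X)/\gamma}\ge x_0-2x_1\ge(1-2.3\eta)\sqrt b-13.4\eta .
\end{equation}
For $x,y\ge0$ one has $(\max\{x-y,0\})^2\ge x^2-2xy$. Together with $2\sqrt b\le1+b$, this yields
\begin{equation}\label{eq:lower}
2\mathcal E(X)/\gamma\ge b-18\eta b-13.4\eta .
\end{equation}

\emph{Upper bound.} We use the approximate steady state $\varrho=1-(2\gamma/\Omega)S^y$, which has $\tr\varrho=1$ and $\|\varrho-1\|_\infty\le\eta/2$. The drive term $-\rmi[H_{\rm I},\varrho]=4\gamma S^z$ cancels $\mathcal L1$, leaving $\mathcal L\varrho=-(2\gamma/\Omega)V^\dag S^y$.

Split $S^y$ into the part on the atoms of $V_\alpha$, whose norm is at most 1, and the rest. The rest contributes only if $V_\alpha^\dag1\ne0$. This happens only for the $N$ single-atom dissipators, which have $\|V_\alpha^\dag1\|_\infty=2\gamma$. Hence $\|V^\dag S^y\|_\infty\le2\Omega\eta+\gamma N^2$, and $\|\mathcal L\varrho\|_\infty\le5\gamma\eta$.

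Let $Y=X-\tr(\varrho X)1$. Then $\tr\varrho Y=0$, $\|Y\|^2\le1+\eta^2/4$, and $\Lambda Y-\lambda Y$ is a multiple of the identity. Apply Eq.~\eqref{eq:Lindblad} to $Y$, multiply by $\varrho$, and take the trace. The multiple of the identity drops out, and we find
\begin{multline}
\sum_\mu\tr\big(\varrho[c_\mu,X]^\dag[c_\mu,X]\big)\\
=\tr\big[(\mathcal L\varrho)Y^\dag Y\big]+2|\Re\lambda|\tr(\varrho Y^\dag Y).
\end{multline}
Since $(1-\eta)(1+\eta/2)(1+\eta^2/4)\le1-\eta/2$, it follows that
\begin{equation}
(1-\eta)\sum_\mu\|[c_\mu,X]\|^2\le2|\Re\lambda|+5\gamma\eta .
\end{equation}
The same holds for $X^\dag$, which belongs to $\lambda^*$. Adding the two inequalities gives $|\Re\lambda|\ge(1-\eta)\mathcal E(X)-5\gamma\eta/2$. With Eq.~\eqref{eq:lower}, this proves the theorem.

\section*{A proof of Eqs.~\eqref{eq:cases}}

\emph{Waveguide.} For a uniform drive phase, $g_{jl}=\cos(\varphi_j-\varphi_l)$. We use
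\begin{equation}
\frac1{1-\cos\varphi}=2\sum_{n\in\mathbb Z}\frac1{(\varphi+2\pi n)^2}.
\end{equation}
The numbers $\varphi_l-\varphi_j+2\pi n$ with $l\ne j$ are at least $\delta$ away from each other and from $0$. Hence $\sum_l|M_{jl}|\le2\pi^2/(3\delta^2)$ and $\Delta\le4\pi^2/(3\delta^2)$. Since $\delta\le\pi$, we get $\varepsilon\ge3\delta^2/(5\pi^2)$, which gives Eq.~\eqref{eq:wg}. For arbitrary drive phases, use $|g_{jl}|\le|\cos(\varphi_j-\varphi_l)|$ and $1/(1-|\cos\varphi|)\le2/\sin^2\varphi=2\sum_n(\varphi+\pi n)^{-2}$ in the same way.

\emph{Free space.} For identical dipoles at distance $r_{jl}$, one has $\Gamma_{jl}=2\gamma F(kr_{jl})$~\cite{Lehmberg}, where
\begin{align}
F(x)&=\int_{-1}^1P(u)\cos(xu)\,du,\nonumber\\
P(u)&=\tfrac34\vartheta(1-u^2)+\tfrac38(1-\vartheta)(1+u^2).
\end{align}
Here $\vartheta\in[0,1]$ is the squared modulus of the projection of the unit dipole on the line joining the atoms. The probability density $P$ is at most $3/4$, and its second moment lies in $[1/5,2/5]$. Extended by zero, it has total variation at most $9/4$.

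For any drive phases, $w_{jl}\le F^2/(1-|F|)$. If $x\ge3$, then $|F|\le9/(4x)\le3/4$, and this ratio is at most $81/(4x^2)$. If $x\le3$, then $2x^2/(5\pi^2)\le1-F\le x^2/5$. The ratio is then at most $5\pi^2/(2x^2)$ when $F\ge0$, and at most $16/5$ when $F<0$. In all cases,
\begin{equation}\label{eq:w}
w_{jl}\le30/(kr_{jl})^2 .
\end{equation}

The balls of radius $d/2$ around the atoms are disjoint, and $r^{-4}$ is subharmonic in $\mathbb R^3\setminus\{0\}$. Therefore
\begin{equation}
\sum_{l\ne j}r_{jl}^{-4}\le\frac6{\pi d^3}\int_{r\ge d/2}\frac{d^3r}{r^4}=\frac{48}{d^4}.
\end{equation}
Thus $T_2\le208/(kd)^2$. Equation~\eqref{eq:eps} with $p=2$ gives Eq.~\eqref{eq:free} with $\kappa=7\times10^{-8}$.

For atoms on a line at positions $z_j$, the identity $M=g-1+w$, with $1$ the identity matrix, gives $\Delta\le\|g\|+2T_1$. Equation~\eqref{eq:w} gives $T_1\le10\pi^2/(kd)^2$. The Montgomery--Vaughan inequality~\cite{MV} states that, for real frequencies $kz_j$ separated by at least $kd$,
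\begin{equation}
\int_{-1}^1\Big|\sum_ja_j\e^{\rmi kz_ju}\Big|^2du\le\Big(2+\frac{2\pi}{kd}\Big)\sum_j|a_j|^2 .
\end{equation}
Since $P\le3/4$, it implies $\|g\|\le\|\Gamma\|/(2\gamma)\le\frac32[1+\pi/(kd)]$. The first entry of Eq.~\eqref{eq:eps} now gives $\kappa=1/210$.

\emph{Any reservoir.} For $N\ge2$, choose a power of two $p$ with $\log_2N\le p<2\log_2N$. Then $T_p\le N^{1/p}/\zeta\le2/\zeta$. Since $\zeta\le2$, we get $\varepsilon\ge\zeta/(672\cdot102\,\log_2^4N)$, which gives Eq.~\eqref{eq:any}.

\section*{Sharpness}

Let $\widetilde\Gamma$ be real and $H_{\rm II}=0$. As $\Omega\to\infty$, the eigenvalues in the central band tend to those of $\Lambda$ projected on that band. Terms of the dissipator that mix $s^x$ and $s^y$ change the band. The projection is therefore Hermitian, and by Eq.~\eqref{eq:band} it equals $-\gamma(Q+Q^x)/2$. For a pair with $1-g_{jl}=\zeta$, the trial operator $\bm s_j\cdot\bm s_l$ has $\langle Q\rangle=4\zeta$ and $\langle Q^x\rangle=4\zeta/3$. Hence the gap is at most $8\gamma\zeta/3$, and Eq.~\eqref{eq:any} determines it up to a factor $O(\log^4N)$.

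For $N=2$ the same upper bound holds with the exchange coupling $H_{\rm II}\propto\sigma_1^\dag\sigma_2+{\rm H.c.}$ included. Indeed, the plane spanned by $s_1^xs_2^x$ and $s_1^ys_2^y+s_1^zs_2^z$ is invariant under $Q+Q^x$, and its elements commute with $H_{\rm II}$. With a uniform drive phase, the gap is then at most $4\gamma\delta^2/3$ in a waveguide and at most $8\gamma(kd)^2/15$ in free space. The exponents in Eqs.~\eqref{eq:free} and \eqref{eq:wg} are therefore optimal.

Finally, the condition $\Omega\gg N^2\gamma$ cannot be weakened for general pair interactions of strength $O(\gamma)$. Let $N$ be divisible by 4, and take $\Gamma_{jl}=2\gamma$, $\theta_j=0$ and $H_{\rm II}=\gamma\bm S_{\rm h}^2$, where $\bm S_{\rm h}$ is the total spin of half of the atoms. There are total singlets $|0\rangle$ and $|s\rangle$ in which this half has spin $0$ and $s=N/4$. The drive and the jump operator annihilate both, so $|s\rangle\langle0|$ is an eigenoperator with $\lambda=-\rmi\gamma s(s+1)$. At $\Omega=\gamma s(s+1)/2>\gamma N^2/32$, it is an undamped mode with $m=1$. Thus the condition $\Omega\gg N\gamma$ quoted in Ref.~\cite{Shi} is not sufficient when $H_{\rm II}$ is an arbitrary pair interaction.

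\end{document}
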